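\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathrm K}\newcommand{\RK}{\mathrm{RK}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\Strg}{\mathrm S}\newcommand{\HR}{\mathcal{HR}}
\newcommand{\Ct}{\mathrm C}\newcommand{\Cz}{\mathrm C_0}
\newcommand{\Roe}{\mathrm C^*}\newcommand{\red}{\mathrm{red}}
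\newcommand{\BH}{\mathrm BH}\newcommand{\Dirac}{\slashed D}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{A criterion for the injectivity of external products\\ on the Higson--Roe exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classes $z\in\K^H_n(Y)$ whose external product is injective, or rationally injective, on the Higson--Roe sequence of every space with every coefficient $\Roe$-algebra. They are exactly the classes detected by compact operators which asymptotically commute with the invariant operators of finite propagation on $Y$. This condition is strictly weaker than the Higson-essentialness assumed by Engel, Wulff and Zeidler. It holds for hyperspherical manifolds of bounded geometry. Sufficiency follows from a slant product. For necessity, we turn injectivity into an invertible linear pencil and extract the detecting operators from a positivity certificate for it. We also replace the $\gamma$-element in their theorem on aspherical complexes by a necessary and sufficient condition: the whole external product map is rationally injective as soon as the product with a point is.
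\end{abstract}

\tableofcontents

\section{Introduction}

Let a countable discrete group $G$ act properly and isometrically on a proper metric space $X$. The primary and secondary index invariants of $X$ are organized by the exact sequence
\[
\cdots\to\K_{*+1}(\Roe_GX)\xrightarrow{\partial}\Strg^G_*(X)\to\K^G_*(X)\xrightarrow{\Ind}\K_*(\Roe_GX)\to\cdots
\]
of Higson and Roe \cite{HR}. The structure group $\Strg^G_*(X)$ receives, for instance, the higher $\rho$-invariants of positive scalar curvature metrics. If a group $H$ acts in the same way on $Y$, then each $z\in\K^H_n(Y)$ induces an external product map from the sequence of $X$ to that of $X\times Y$. We ask for which $z$ this map loses no information. As in \cite{EWZ}, the symbol $\HR$ stands for any of the three terms. On the Roe algebra, $\times z$ means the product with $\Ind z$.

Extending a theorem of Zeidler on hypereuclidean manifolds \cite{Z16}, Engel, Wulff and Zeidler gave two sufficient conditions and a necessary one. They call a complete $\mathrm{spin}^c$-manifold $Y$ (rationally) \emph{Higson-essential} if $[\Dirac_Y]$ pairs to $1$ (to a non-zero number) with a class in the image of the co-assembly map $\mu^*\colon\K_{1-*}(\fc^\red Y)\to\K^*(Y)$ of Emerson and Meyer \cite{EM}.

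\begin{thm}[{\cite[Theorems 1.5, 1.7 and 2.1]{EWZ}}]\label{thm:old}\
\begin{enumerate}
\item Let $Y$ be a \textup(rationally\textup) Higson-essential manifold of continuously bounded geometry with $H$-invariant $\mathrm{spin}^c$-structure. Then $\times[\Dirac_Y]$ is \textup(rationally\textup) split-injective for all $X$ and $G$.
\item Let $N$ be a finite aspherical complex whose fundamental group $H$ has a $\gamma$-element. Then $\HR^G_m(X)\otimes\K_n(N)\to\HR^{G\times H}_{m+n}(X\times\widetilde N)$ is rationally injective for all $X$ and $G$.
\item Let $N$ be a finite complex and $z\in\K_n(N)$. If $\times z$ is rationally injective on the structure groups of all closed manifolds, then $\Ind z$ has infinite order in $\K_n(\Roe_\red\pi_1N)$.
\end{enumerate}
\end{thm}

The constructions behind (i) and (ii) allow a coefficient $\Roe$-algebra $A$ with trivial action, see \cite[Section 1.4.1]{EWZ} and compare \cite[Appendix B]{Z19}. We write $\HR^G_*(X;A)$ for the resulting groups. A further slant product, with values in the $\K$-theory of the Roe algebra, was later constructed in \cite{WZ}. In the setting with coefficients, we close the gap between the sufficient and the necessary conditions.

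To this end we use a $\Roe$-algebra $\fa_HY$, see Definition~\ref{def:a}. It consists of bounded sequences of compact operators, modulo null sequences, which asymptotically commute with the $H$-invariant operators of finite propagation on $Y$. There is a pairing
\[
\langle-,-\rangle\colon\K_n(\Roe_HY)\otimes\K_{-n}(\fa_HY)\to\Z_\infty:=\textstyle\prod_{\mathbb N}\Z\big/\bigoplus_{\mathbb N}\Z .
\]

\begin{defn}
A class $y\in\K_n(\Roe_HY)$ is (rationally) \emph{asymptotically essential} if $\langle y,\theta\rangle=1$ (respectively $\langle y,\theta\rangle\ne0$) for some $\theta\in\K_{-n}(\fa_HY)$. We use the same terms for $z\in\K^H_n(Y)$ if they apply to $\Ind z$.
\end{defn}

Our main result needs no bounded geometry, cocompactness or freeness.

\begin{thm}[see Section~\ref{sec:mainproof}]\label{thm:main}
For $z\in\K_n^H(Y)$ the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
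\item The class $z$ is \textup(rationally\textup) asymptotically essential.
\item For all $X$, $G$ and $A$, the three maps
\[\times z\colon\HR^G_*(X;A)\to\HR^{G\times H}_{*+n}(X\times Y;A)\]
are \textup(rationally\textup) injective.
\item The map on structure groups in \textup{(b)} is \textup(rationally\textup) injective for $X=G=\Z/2$ and all separable $A$.
\item The map $\times\Ind z\colon\K_*(A)\to\K_{*+n}(\Roe_H(Y;A))$ is \textup(rationally\textup) injective for all separable $A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:subgroup}
Let $\Sigma\subseteq\K^H_n(Y)$ be a subgroup. The maps
\[\HR^G_m(X;A)\otimes\Sigma\to\HR^{G\times H}_{m+n}(X\times Y;A)\]
are rationally injective for all $X,G,A$ and $m$ if and only if every element of infinite order in $\Sigma$ is rationally asymptotically essential.
\end{cor}

Next we identify the exact hypothesis for Theorem~\ref{thm:old}(ii). For a finite complex $N$ with a map to $\BH$, let $\widetilde N$ be the induced $H$-covering.

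\begin{thm}[see Section~\ref{sec:groups}]\label{thm:group}
For a countable discrete group $H$ the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item For every finite $F\subseteq H$ and $\varepsilon>0$ there is a loop $(u_\tau)$ of unitaries in $1+\cK(\ell^2H\otimes\ell^2)$, based at $1$ and of non-zero winding number, such that $\|[u_\tau,\lambda_h\otimes1]\|\le\varepsilon$ for all $\tau$ and all $h\in F$.
\item The map $\K_*(A)\to\K_*(A\otimes\Roe_\red H)$ induced by $a\mapsto a\otimes1$ is rationally injective for all separable $A$.
\item For every finite complex $N$ with a map $N\to\BH$ which is injective on rational homology, the maps
\[\HR^G_m(X;A)\otimes\K_n(N)\to\HR^{G\times H}_{m+n}(X\times\widetilde N;A)\]
are rationally injective for all $X,G,A,m$ and $n$.
\item The conclusion of \textup{(c)} holds on the structure groups for one non-empty $N$.
\end{enumerate}
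These conditions hold if $H$ has a $\gamma$-element. They also hold if $\Roe_\red H$ has a Fredholm module which pairs non-trivially with $[1]$.
\end{thm}

According to the recent preprint \cite{OAI}, there is a finitely generated torsion-free group $H$ whose assembly map $\RK_0(\BH)\to\K_0(\Roe_\red H)$ is not rationally injective. We use this only to see that the next statement is not vacuous. It shows that, with coefficients, the necessary condition of Theorem~\ref{thm:old}(iii) is not sufficient.

\begin{cor}\label{cor:counter}
Suppose that $\RK_*(\BH)\to\K_*(\Roe_\red H)$ is not rationally injective. Then the generator $z\in\K_0^H(H)$ has index $[1]$, which is of infinite order, but $\times z$ is not rationally injective on $\Strg_*^{\Z/2}(\Z/2;A)$ for some separable $A$.
\end{cor}

\subsection{Geometric applications}

For trivial $H$ and $Y$ of bounded geometry, our condition says that $z$ is detected by compactly supported $\K$-theory cocycles of arbitrarily small variation (Proposition~\ref{prop:slow}). In the spirit of \cite{GL}, call a complete oriented $n$-manifold (rationally) \emph{hyperspherical} if for every $\varepsilon>0$ it has an $\varepsilon$-Lipschitz map to $S^n$ which is constant outside a compact set and has degree one (non-zero degree).

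\begin{thm}[see Section~\ref{sec:geom}]\label{thm:geom}
Let $Y$ be a complete $\mathrm{spin}^c$-manifold which has bounded geometry as a metric space. Suppose that $Y$ is \textup(rationally\textup) Higson-essential or \textup(rationally\textup) hyperspherical. Then $[\Dirac_Y]\in\K^H_n(Y)$ is \textup(rationally\textup) asymptotically essential for every proper isometric action preserving the $\mathrm{spin}^c$-structure.

In each dimension $n\ge2$ there is a hyperspherical spin manifold of bounded geometry which is not rationally Higson-essential.
\end{thm}

The product formula for $\rho$-invariants \cite{Z16} now gives the following.

\begin{cor}
Let $M,N$ be closed spin manifolds such that $[\Dirac_N]$ is asymptotically essential, for instance because $\widetilde N$ is hyperspherical. If two positive scalar curvature metrics $g_0,g_1$ on $M$ have different higher $\rho$-invariants, then so do $g_0\oplus g_N$ and $g_1\oplus g_N$, whenever both have positive scalar curvature.
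\end{cor}

\subsection{Methods}

Sufficiency in Theorem~\ref{thm:main} is the easier direction. It combines the idea of slant products from \cite{EWZ} with the sequence algebras used for enlargeability in \cite{HS,HKRS}.

For necessity we test injectivity on a mapping cone built from a universal $\Roe$-algebra. The linearization trick \cite{Hig,HT} then yields a linear pencil which is invertible on all well-conditioned self-adjoint operators of a given propagation. The spectral localizer \cite{LS} produces pencils of this kind from a Fredholm module, and our task is to reverse that passage. The separation argument we use follows the pattern of the free Positivstellensatz \cite{HKM}, and the certificate it produces resembles the scalings of robust control \cite{FTD}.

Theorem~\ref{thm:group} uses the $\Roe$-algebra of a Hilbert space \cite{HKT,HK}. We construct almost invariant Bott elements in it from the eigenlines of $u_\tau$. This was suggested by Segal's splitting theorem \cite{Seg} and by the Leray--Schauder degree.

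\subsection{Limitations and questions}

We recover all injectivity statements of Theorem~\ref{thm:old}(i) and (ii), but not the integral splitting in (i). Under our weaker hypothesis a splitting need not exist, see Example~\ref{ex:balloon}. We only treat complex $\K$-theory.

Our sufficient conditions apply in particular to $A=\C$. The proof of their necessity uses coefficients, and we leave the following open.

\begin{question}
If $\times z$ is rationally injective for all $X$ and $G$ with $A=\C$, is $z$ rationally asymptotically essential?
\end{question}

\section{External products with coefficients}\label{sec:setup}

Throughout, $X$ and $Y$ are non-empty proper metric spaces with proper isometric actions of countable discrete groups $G$ and $H$. We put $\cK=\cK(\ell^2)$ and $SD=\Cz(0,1)\otimes D$. Inner products are linear in the first variable. Identity tensor factors are usually omitted.

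Fix an ample $X$-$G$-module $H_X$. The Roe algebra $\Roe_G(X;A)$ is the closure of the invariant, locally compact, adjointable operators of finite propagation on the Hilbert module $H_X\otimes A$. The localization algebra $\Roe_{G,\mathrm L}(X;A)$ is generated by the bounded uniformly continuous functions $[1,\infty)\to\Roe_G(X;A)$ whose propagation is finite and tends to zero. Its ideal $\Roe_{G,\mathrm L,0}(X;A)$ is the kernel of evaluation at $1$. The $\K$-groups of these three algebras are the groups $\HR^G_*(X;A)$. Covering isometries show that they do not depend on $H_X$. The external product is induced by the pointwise tensor product of operators, and it is a morphism of long exact sequences. See \cite[Section 3]{EWZ} and \cite{WY}, where the arguments apply verbatim with coefficients.

For $Y$ we choose a discrete model. Let $\hat Y\subseteq Y$ map bijectively onto a maximal $1$-separated subset of $H\backslash Y$. Put $Z=H\times\hat Y$ and pull back the metric along $\iota\colon Z\to Y$, $(h,\hat y)\mapsto h\hat y$. Then $Z$ is a pseudometric space with finite balls on which $H$ acts freely. Let $O\supseteq\hat Y$ be a countable dense subset of the open $1$-neighbourhood of $\hat Y$. We use the ample module $H_Y=\ell^2(H\times O)\otimes\ell^2$, on which $f\in\Cz(Y)$ acts at $(h,o)$ by $f(ho)$. A retraction $O\to\hat Y$ moving points by less than $1$ gives an equivariant identification
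\[H_Y\cong\ell^2Z\otimes\ell^2,\]
which changes propagation by at most $2$.

For a Hilbert space $\cL$, let $\cE_R(\cL)$ be the space of bounded $H$-invariant operators of propagation at most $R$ on $\ell^2Z\otimes\cL$. Let $I$ be the set of $H$-orbits in $Z\times Z$, and let $I_R$ consist of the orbits of pairs at distance at most $R$. The characteristic function of $i\in I$ is the matrix of a partial isometry $b_i$ on $\ell^2Z$. Each $T\in\cE_R(\cL)$ can be written as
\[T=\sum_{i\in I_R}b_i\otimes T_i,\]
where the sum is finite on finitely supported vectors. We call the $T_i$ the \emph{entries} of $T$. Let $\cC(D)$ be the closure of the bounded invariant matrices of finite propagation with entries in a $\Roe$-algebra $D$. This is a functor, and $\Roe_H(Y;A)=\cC(A\otimes\cK)$.

Finally, write $\cQ(D)=\ell^\infty(\mathbb N,D)/c_0(\mathbb N,D)$, and $B_\infty=\prod B/\bigoplus B$ for an abelian group $B$. The evaluations show that $\K_*(c_0(\mathbb N,D))=\bigoplus\K_*(D)$ injects into $\K_*(\ell^\infty(\mathbb N,D))$. Hence every class over $\cQ(D)$ lifts to $\ell^\infty(\mathbb N,D)$. Evaluating a lift defines a natural map
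\begin{equation}\label{eq:comp}
\K_*(\cQ(D))\to\K_*(D)_\infty,\qquad\theta\mapsto(\theta_j)_j .
\end{equation}
It is compatible with boundary maps and external products, because the evaluations are.

\section{Slant products}

\begin{defn}\label{def:a}
For a bounded operator $f$ on $\ell^2Z\otimes\ell^2$ put
\[\var_R(f)=\sup\{\|[f,T]\| : \cL\text{ a Hilbert space},\ T\in\cE_R(\cL),\ \|T\|\le1\},\]
where the commutator is taken on $\ell^2Z\otimes\ell^2\otimes\cL$. Let $\fa_HY\subseteq\cQ(\cK(\ell^2Z\otimes\ell^2))$ be the $\Roe$-algebra of all $[(f_j)]$ with $\var_R(f_j)\to0$ for every $R$.
\end{defn}

Theorem~\ref{thm:main} will show that asymptotic essentialness does not depend on the choice of $\hat Y$.

\begin{prop}\label{prop:slant}
There are slant products
\[/\colon\HR^{G\times H}_p(X\times Y;A)\otimes\K_{-q}(\fa_HY)\to\HR^G_{p-q}(X;A)_\infty\]
which commute with the maps of the Higson--Roe sequence. Let $\langle-,-\rangle$ be the special case of the Roe algebra with $X$ a point, $G$ trivial and $A=\C$. Then for $z\in\K^H_n(Y)$ and $\theta\in\K_{-n}(\fa_HY)$,
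\begin{equation}\label{eq:slant}
(x\times z)/\theta=\big(\langle\Ind z,\theta\rangle_j\cdot x\big)_j .
\end{equation}
\end{prop}

\begin{proof}
Let $B$ be one of the three algebras of $X\times Y$, formed on $H_X\otimes H_Y\otimes A$. Let $\tilde B$ be the corresponding algebra of $X$, formed on $H_X\otimes H_Y\otimes\ell^2\otimes A$. A representative $(f_j)$ of an element of $\fa_HY$ acts on the factor $\ell^2Z$ of $H_Y$ and on the new factor $\ell^2$.

Suppose that $T$ lies in the Roe algebra of $X\times Y$ and has propagation at most $R$. Then $Tf_j$ is $G$-invariant and has propagation at most $R$ over $X$. It is locally compact over $X$, as one sees by approximating $f_j$ by finite matrices. A faithful representation of $A$ turns $T$ into an element of some $\cE_{R+2}(\cL)$. Hence $\|[T,f_j]\|\le\|T\|\var_{R+2}(f_j)\to0$.

For a generator $(T_t)$ of the localization algebra this convergence is uniform in $t$. Indeed, $T_t$ has propagation at most $1$ for $t\ge t_0$, and $\{T_t:t\le t_0\}$ is norm compact. In all three cases we obtain a $*$-homomorphism
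\begin{equation}\label{eq:Phi}
B\otimes_{\max}\fa_HY\to\cQ(\tilde B),\qquad T\otimes[(f_j)]\mapsto[(Tf_j)] .
\end{equation}
The slant product is the $\K$-theory product $\boxtimes$, followed by \eqref{eq:Phi} and \eqref{eq:comp}. The three maps \eqref{eq:Phi} form a morphism of short exact sequences, which gives the first claim.

The identity $(T\otimes T')f_j=T\otimes T'f_j$ and the associativity of $\boxtimes$ give $(x\times z)/\theta=(x\times(z/\theta)_j)_j$. The class $(z/\theta)_j\in\K_0(\mathrm{pt})$ is $\langle\Ind z,\theta\rangle_j$ times the class of a constant rank one projection. The product with that projection is the identity. This proves \eqref{eq:slant}.
\end{proof}

\section{Injectivity implies asymptotic essentialness}

The goal of this section is the following statement.

\begin{thm}\label{thm:converse}
Let $y\in\K_n(\Roe_HY)$. If $\times y\colon\K_*(A)\to\K_{*+n}(\Roe_H(Y;A))$ is \textup(rationally\textup) injective for every separable $A$, then $y$ is \textup(rationally\textup) asymptotically essential.
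\end{thm}

Until Section~\ref{sec:mainproof} we assume that $n$ is odd. For a loop of invertible operators in $1+\cK$, we write $\wind$ for its class in $\K_1(\Ct(S^1,\cK))=\Z$. Let $\beta$ be the generator of this group, and also of $\K_1(\Ct(S^1))$.

The algebra $\Roe_HY=\cC(\cK)$ is isomorphic to its matrix algebras. It has an approximate unit consisting of invariant diagonal projections with entries of finite rank. Indeed, the rows of a finite propagation operator over one orbit of $Z$ contain only finitely many different entries, and we can choose summable errors over the orbits. Consequently there is a loop $\bar p=(\bar p_\tau)_{\tau\in S^1}$ of projections in $\cC(\cK)$ with
\begin{equation}\label{eq:loop}
\beta\boxtimes y=[\bar p]-[\bar p_1]\in\K_0(\Ct(S^1)\otimes\cC(\cK)),
\end{equation}
where $\bar p_1$ is regarded as a constant loop. Let $\cC_R$ be the set of self-adjoint elements of $\cE_R(\ell^2)$ with compact entries.

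\subsection{From injectivity to linear pencils}

\begin{defn}
A self-adjoint $s\in\cE_R(\cL)$, with $\cL$ separable, is \emph{$(R,\delta)$-admissible} if $\delta\le|s|\le\delta^{-1}$. A \emph{pencil} on a finite-dimensional space $W$ is an expression
\[L(s)=c\otimes1+\sum_{i\in I}\omega_i\otimes s_i,\]
acting on $W\otimes\cL$, where $c,\omega_i\in\operatorname{End}(W)$, almost all $\omega_i$ vanish, and $L(1)=1$. It is \emph{$(R,\delta)$-regular} if $L(s)$ is invertible for every $(R,\delta)$-admissible $s$.
\end{defn}

\begin{prop}\label{prop:pencil}
Assume the hypothesis of Theorem~\ref{thm:converse}. Let $0<\delta\le1/2$, and let $p$ be a loop in $\cC_R$ with $\|p-\bar p\|\le1/4$. Then there is an $(R,\delta)$-regular pencil with $\wind L(1-2p)=1$ \textup(respectively $\ne0$\textup).
\end{prop}

\begin{proof}
Let $\mathbf s$ be the direct sum of all $(R,\delta)$-admissible elements of $\cE_R(\ell^2)$, and put $\mathbf p=(1-\mathbf s)/2$. The countably many entries of $\mathbf p$ generate a separable $\Roe$-algebra $B$. Each admissible operator defines a representation of $B$. In particular, the loop $1-2p$ defines $\phi\colon B\to D:=\Ct(S^1,\cK)$. Let $\phi_1\colon B\to D$ be defined in the same way by the constant loop $p_1$, and put
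\[\psi=\operatorname{diag}(\phi,\phi_1)\colon B\oplus B\to M_2(D)\cong D .\]

The number $1/2$ is not in the spectrum of $\mathbf p$. So the spectral projection of $\mathbf p$ for $(1/2,\infty)$ belongs to $\cC(B)$. Its images under $\phi$ and $\phi_1$ are homotopic to $\bar p$ and $\bar p_1$. By \eqref{eq:loop}, the class $\beta\times y\in\K_0(\cC(D\otimes\cK))$ therefore lies in the image of $\cC(\psi\otimes\mathrm{id})_*$. Here we use that the flip of $\cK\otimes\cK$ and the corner embeddings of $\cK$ are implemented by constant isometries, so they do not affect $\K$-theory.

Let $A$ be the mapping cone of $\psi$. Let $x\in\K_0(A)$ be the image of the suspension of $\beta$ under the inclusion $SD\to A$. Then $x\times y$ is the image of the suspension of $\beta\times y$ under the second map in
\[S\cC((B\oplus B)\otimes\cK)\to S\cC(D\otimes\cK)\to\cC(A\otimes\cK).\]
The composite factors through the contractible algebra $\Cz[0,1)\otimes\cC((B\oplus B)\otimes\cK)$. Thus $x\times y=0$. By hypothesis, $dx=0$ with $d=1$ (respectively for some $d\ne0$).

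The exact sequence of the mapping cone shows that $d\beta$ is in the image of $\psi_*$. Since $\phi_1$ factors through $\cK$, it is zero on $\K_1$. So $d\beta=\phi_*[a]$ for an invertible $a\in1+M_k(B)$.

The set of entries of $\mathbf p$ is closed under adjoints. We may therefore assume that $a-1$ is a matrix of polynomials in these entries without constant term. The matrices
\[\begin{pmatrix}a'+fg&0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a'&-f\\g&1\end{pmatrix}\]
differ by multiplication with elementary matrices. We use this repeatedly to split a monomial of maximal degree into two non-constant factors. After enlarging $k$ we reach $a=1+\sum\omega'_i\otimes\mathbf p_i$, with the same class in $\K_1(B)$. Substituting $\mathbf p=(1-\mathbf s)/2$ writes this as $L(\mathbf s)$ for a pencil $L$. It is regular because $a$ is invertible, and $\wind L(1-2p)=d$.
\end{proof}

\subsection{A positivity certificate}

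The following dilation lemma is the reason why quadratic forms suffice to certify regularity.

\begin{lem}\label{lem:dilate}
For $R>0$ and $0<\delta<1$ there are $R'\ge R$ and $0<\delta'\le\delta$ with the following property. Let $\cL_0\subseteq\cL$ be separable Hilbert spaces, and let $t\colon\ell^2Z\otimes\cL_0\to\ell^2Z\otimes\cL$ be invariant of propagation at most $R$. Suppose that for all $\xi$,
\[\delta\|\xi\|\le\|t\xi\|\le\delta^{-1}\|\xi\|,\qquad\langle t\xi,\xi\rangle\in\R .\]
Then $t$ is the restriction of an $(R',\delta')$-admissible operator over some $\cL'\supseteq\cL$.
\end{lem}

\begin{proof}
Write $\cL=\cL_0\oplus\cL_1$ and $t=\binom ab$, so that $a=a^*$. Given $\varepsilon\in(0,1)$, choose a real polynomial $q$ with $|1-\lambda q(\lambda)|\le\varepsilon$ on $[\delta^2,\delta^{-2}]$. Put $(x_0\ \ x_1)=q(t^*t)t^*$ and $\eta=1-x_0a-x_1b$. Then $\|\eta\|\le\varepsilon$ and $\|x_0\|,\|x_1\|\le2/\delta$. Over $\cL'=\cL_0\oplus\cL_1\oplus\cL_0$ consider
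\[
g=\begin{pmatrix}1&0&0\\0&1&0\\-x_0&-x_1&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&1&b\\0&0&1\end{pmatrix},\qquad
s'=g\begin{pmatrix}a&0&1\\0&1&0\\1&0&0\end{pmatrix}g^* .
\]
The self-adjoint operator $s'$ and its inverse are bounded by a constant $C\ge1$ which depends only on $\delta$, and not on $\varepsilon$. The first column of $s'$ has entries $a,b,\eta$. Take $\varepsilon=1/(2C)$ and delete the corner entries $\eta,\eta^*$. The resulting operator $s$ extends $t$ and satisfies $1/(2C)\le|s|\le2C$. Its propagation is bounded in terms of $R$ and $\deg q$.
\end{proof}

\begin{prop}\label{prop:cert}
Let $R,\delta,R',\delta'$ be as in Lemma~\ref{lem:dilate}, and let $L$ be an $(R',\delta')$-regular pencil on $W$. Then there are
\begin{itemize}
\item a space $\cH=\ell^2Z\otimes\C^m$ and a projection $e$ acting on the factor $\C^m$,
\item a finite-dimensional space $\cM\subseteq\cH$ of finitely supported vectors and a linear embedding $W\subseteq\cM$, and
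\item linear maps $S\colon W\to\cM$ and $\ell\colon W\oplus\cM\to W$,
\end{itemize}
such that the following hold for the inner product of $\cH$.
\begin{enumerate}
\item For $T\in\cE_R(\cL)$ and $v,w\in W\otimes\cL$ we have
\[Tv\in\cM\otimes\cL,\qquad L(T)v=\ell(v,Tv),\qquad\langle Tv,Sw\rangle=\langle TSv,w\rangle .\]
\item For $1\le\nu\le\delta^{-1}$, the Hermitian form
\[Q_\nu(v,r)=\|er\|^2+\nu\|(1-e)v\|^2+2\im\langle r,Sv\rangle-\delta(\|v\|^2+\|r\|^2)\]
on $W\oplus\cM$ is negative definite on $\ker\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $W$ an auxiliary inner product. We write elements of $W\oplus W^{I_R}$ as $(v,r)$ with $r=(r_i)$, and put $\ell(v,r)=cv+\sum_{i\in I_R}\omega_ir_i$. Let $V$ range over the linear maps from $W$ to the finitely supported vectors in some $\ell^2Z\otimes\C^m$. Put $\hat Vr=\sum_{i\in I_R}b_iVr_i$, which is a finite sum.

Let $\mathfrak F$ be the real vector space of Hermitian forms in $(v,r)$ which involve only finitely many $r_i$. Let $\mathfrak C\subseteq\mathfrak F$ be the convex cone generated by the positive semidefinite forms, by $-\|\ell(v,r)\|^2$, and by all forms
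\begin{equation}\label{eq:gens}
\|\hat Vr\|^2-\delta^2\|Vv\|^2,\qquad\|Vv\|^2-\delta^2\|\hat Vr\|^2,\qquad\pm\im\langle\hat Vr,Vv\rangle .
\end{equation}
For finite $F\subseteq Z$, let $I(F)$ be the finite set of $i\in I_R$ with $b_i1_F\ne0$. Define $V_F\colon W\to\ell^2Z\otimes\ell^2F\otimes W$ by $V_Fv=\sum_{\zeta\in F}\delta_\zeta\otimes\delta_\zeta\otimes v$. Then
\[\|V_Fv\|^2=|F|\,\|v\|^2,\qquad\|\hat V_Fr\|^2\ge\sum_{i\in I(F)}\|r_i\|^2 .\]
The second family in \eqref{eq:gens} now shows that $\mathfrak F=\mathfrak C+\R\|v\|^2$.

We claim that $-\|v\|^2\in\mathfrak C$. Otherwise the M.~Riesz extension theorem gives a linear functional $\Lambda$ on $\mathfrak F$ which is non-negative on $\mathfrak C$ and satisfies $\Lambda(\|v\|^2)=1$. On the span of the coordinate functions of $(v,r)$, the formula $\langle f,g\rangle=\Lambda(f\bar g)$ defines a semi-inner product. Let $\cL$ be the associated separable Hilbert space. The coordinate functions form vectors $\mathbf v,\mathbf r_i\in W\otimes\cL$ such that $\Lambda(Q)=Q(\mathbf v,\mathbf r)$ for all $Q\in\mathfrak F$, where $Q$ is amplified by $\cL$. In particular $\mathbf v\ne0$ and $\ell(\mathbf v,\mathbf r)=0$.

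Put $\cL_0=\{(f\otimes1)\mathbf v:f\in W^*\}$. If $(f\otimes1)\mathbf v=0$, then the second family in \eqref{eq:gens}, with $V=f(\cdot)\delta_\zeta$ for $\zeta\in Z$, gives $(f\otimes1)\mathbf r_i=0$ for all $i$. Hence there are maps $t_i\colon\cL_0\to\cL$ with $\mathbf r_i=(1\otimes t_i)\mathbf v$. Let $t=\sum_{i\in I_R}b_i\otimes t_i$. Every finitely supported vector in $\ell^2Z\otimes\cL_0$ has the form $V\mathbf v$ with $m=1$, and $tV\mathbf v=\hat V\mathbf r$. Thus the non-negativity of $\Lambda$ on \eqref{eq:gens} gives the hypotheses of Lemma~\ref{lem:dilate}.

Let $s$ be the admissible extension of $t$. Its entry $s_i$ restricts on $\cL_0$ to $t_i$ if $i\in I_R$, and to zero otherwise. So $L(s)\mathbf v=\ell(\mathbf v,\mathbf r)=0$. This contradicts regularity and proves the claim.

Write $-\|v\|^2$ as a positive combination of generators, and collect those of the same type by direct sums. We obtain $V_1,V_2,V_3$ and a self-adjoint unitary $J$ on the multiplicity space of $V_3$ such that the form
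\begin{equation}\label{eq:cert}
\|\hat V_1r\|^2-\delta^2\|V_1v\|^2+\|V_2v\|^2-\delta^2\|\hat V_2r\|^2+2\im\langle J\hat V_3r,V_3v\rangle
\end{equation}
is at most $-\|v\|^2$ on $\ker\ell$. Choose a non-empty finite $F$ which supports $V_1,V_2,V_3$, so large that $\omega_i=0$ for $i\in I_R\setminus I(F)$. From now on keep only the variables $r_i$ with $i\in I(F)$. Replace $V_2$ by $V_2\oplus\varepsilon V_F$ with $0<\varepsilon^2|F|<1$. Then $V_2$ and $\hat V_2$ are injective, and \eqref{eq:cert} is negative definite on $\ker\ell$.

Put $V=V_1\oplus\sqrt\delta\,V_2$, and let $e$ be the projection onto the first summand. Identify $W$ with its image under $V$, and $W^{I(F)}$ with its image $\cM$ under $\hat V$. Define $S$ by
\[\langle\hat Vr,Sv\rangle=\langle J\hat V_3r,V_3v\rangle .\]
Then $Q_\nu$ is dominated by \eqref{eq:cert}, which proves (ii).

For $T\in\cE_R(\cL)$ we have $TVv=\hat V((T_iv)_i)$, and likewise for $V_3$. This gives the first two assertions of (i), and $T=1$ gives $W\subseteq\cM$. Both sides of the third assertion equal $\langle JTV_3v,V_3w\rangle$, since $J$ commutes with $T$.
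\end{proof}

\subsection{From the certificate to an almost commuting unitary}

\begin{prop}\label{prop:unitary}
There are absolute constants $\delta_0,C>0$ such that the following holds. Let $L$ be as in Proposition~\ref{prop:cert}, with $\delta\le\delta_0$. Then there is a unitary $u\in1+\cK(\cH)$ with $\var_R(u)\le C\sqrt\delta$ and
\[\wind\big(1+(u-1)p\big)=\wind L(1-2p)\]
for every loop $p$ in $\cC_R$ within distance $\delta$ of a loop of projections.
\end{prop}

\begin{proof}
We write $a\approx b$ if $\|a-b\|$ is at most an absolute constant times $\sqrt\delta$. There is no bound on $\|S\|$, so we shall never multiply such a relation by $S$. Let $P$ and $P_\cM$ be the orthogonal projections onto $W$ and $\cM$, and extend $S$ by zero on $W^\perp$. For $T\in\cE_R(\cL)$, part (i) of Proposition~\ref{prop:cert} gives
\begin{equation}\label{eq:sym}
PTP_\cM=PT,\qquad PTS=S^*TP .
\end{equation}
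In particular $PTS$ is self-adjoint if $T$ is.

Put $\Delta_\pm=\{(w,\pm w):w\in W\}$ and $|w|_\nu^2=\|ew\|^2+\nu\|(1-e)w\|^2$. Then
\[Q_\nu(w,\pm w)=|w|_\nu^2-2\delta\|w\|^2\ge\tfrac12|w|_\nu^2 .\]
Since $\ell(w,w)=L(1)w=w$, the negative definite subspace $\ker\ell$ has codimension $\dim W$. By Sylvester's law, the $Q_\nu$-orthogonal complement of $\Delta_\pm$ is negative definite.

\smallskip\emph{Step 1: construction of $u$.} Take $\nu=\delta^{-1}$. The value of $Q_\nu$ on any vector is at most its value on the $Q_\nu$-orthogonal projection of that vector to $\Delta_\pm$. Moreover,
\[Q_\nu\big((0,r),(w,\pm w)\big)=\pm\langle r,B_\pm w\rangle,\qquad B_\pm=P_\cM(e-\delta\pm iS)\colon(W,|\cdot|_\nu)\to\cM .\]
For $r\in\cM$ we conclude that
\[\|er\|^2\le\delta\|r\|^2+2|B_\pm^*r|_\nu^2 .\]
By Douglas' factorization lemma, there are maps $\Gamma_\pm\colon\cH\to(W,|\cdot|_\nu)$ of norm at most $\sqrt2$ with $\|P_\cM e-B_\pm\Gamma_\pm\|\le\sqrt\delta$. We may assume $\Gamma_\pm=\Gamma_\pm e$. As operators on $\cH$, they satisfy $\|\Gamma_\pm\|\le\sqrt2$ and $\|(1-e)\Gamma_\pm\|\le\sqrt{2\delta}$. With $K_\pm=P\pm iS$ we therefore have $K_\pm\Gamma_\pm\approx P_\cM e$.

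Let $T\in\cE_R(\cL)$ be a contraction. Then \eqref{eq:sym} gives
\begin{equation}\label{eq:res}
PTK_\pm\Gamma_\pm\approx PTe,\qquad\Gamma_\pm^*TK_\mp\approx eTP .
\end{equation}
The second relation is the adjoint of the first one for $T^*$, because $K_\pm^*TP=PTK_\mp$. Evaluating $\Gamma_-^*TK_+\Gamma_+$ by means of both relations yields $\Gamma_-^*T\approx T\Gamma_+$. For $T=1$ this says $\Gamma_-^*\approx\Gamma_+$. Hence $[\Gamma_+,T]\approx0$.

Also $\Gamma_+^*K_+\Gamma_+\approx\Gamma_+^*$. Taking real parts gives $2\Gamma_+^*\Gamma_+\approx\Gamma_++\Gamma_+^*$. So $a=1-2e\Gamma_+$ satisfies $a^*a\approx1$. Since $a-1$ has finite rank, $a$ is invertible. Its polar part $u$ satisfies $u\approx1-2\Gamma_+$, and thus $\var_R(u)\le C\sqrt\delta$.

We put $\rho=(1-u^*)/2$. This is a normal operator of finite rank with spectrum in the circle $\mathbb T'=\{\zeta:|\zeta-\frac12|=\frac12\}$, and
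\[\rho=e\rho e,\qquad\rho\approx\Gamma_+^*,\qquad\rho P\approx\rho .\]

\smallskip\emph{Step 2: a normal form for the pencil.} Now take $\nu=1$, and identify $\Delta_+$ with $W$. Then $\ell$ is a projection onto $\Delta_+$. Let $\ell_0$ be the $Q_1$-orthogonal one, and put $\ell_t=(1-t)\ell_0+t\ell$ for $0\le t\le1$. The kernel of $\ell_t$ consists of the vectors $\xi-t\ell\xi$ with $\xi\in\ker\ell_0$. On these,
\[Q_1(\xi-t\ell\xi)=Q_1(\xi)+t^2Q_1(\ell\xi)\le Q_1(\xi-\ell\xi)\le0 .\]
On the other hand, $s=1-2p_\tau$ satisfies $\frac12\le|s|\le2$. So $Q_1(v,sv)\ge(\frac14-5\delta)\|v\|^2$ for $v\in W\otimes\ell^2$. Hence $v\mapsto\ell_t(v,sv)$ is injective. As a compact perturbation of the identity, it is invertible.

We may therefore compute $\wind L(1-2p)$ with $\ell_0$ in place of $\ell$. We have
\[(1-2\delta)\langle\ell_0(v,r),w\rangle=Q_1\big((v,r),(w,w)\big).\]
Using \eqref{eq:sym}, we find that $(1-2\delta)\ell_0(v,v-2pv)=M(p)v$, where
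\[M(p)=1-2\delta-2Pp\big((e-\delta)P-iS\big)\quad\text{on }W\otimes\ell^2 .\]

\smallskip\emph{Step 3: a perturbation which is always invertible.} Let $p$ be any element of $\cC_R$ with $\|p\|\le2$. We show that
\[M'(p)=M(p)+2P\rho pP\]
is invertible, with an absolute bound for the inverse. Put $f(\zeta,t)=\zeta-2(1-\zeta^2)t$. The second relation in \eqref{eq:res} gives $\Gamma_+^*M(p)\approx(\rho-2p)eP$, and so
\begin{equation}\label{eq:key}
\Gamma_+^*M'(p)\approx f(\rho,p)\,eP .
\end{equation}

The only zero of $f$ on $\mathbb T'\times\R$ is $(0,0)$. Indeed, $f(0,t)=-2t$. For $\zeta\ne0$ we have $f/\zeta=1-2t(\zeta^{-1}-\zeta)$, and $\zeta^{-1}-\zeta$ is real only for $\zeta=1$, where it vanishes. So there is $C_1$ with $t^2\le\frac1{100}+C_1^2|f|^2$ on $\mathbb T'\times[-2,2]$. Since $[\rho,p]\approx0$, it follows for small $\delta_0$ that
\[p^2\le\tfrac1{64}+C_1^2f(\rho,p)^*f(\rho,p).\]
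Otherwise a sequence of counterexamples with $\delta\to0$ would give commuting elements of a sequence algebra which violate the scalar inequality.

For a unit vector $v\in W\otimes\ell^2$, this and \eqref{eq:key} give
\[\|pev\|\le\tfrac18+\sqrt2C_1\|M'(p)v\|+O(\sqrt\delta).\]
Since $PpS$ is self-adjoint and $\rho p=\rho pe$, we also have
\[\|M'(p)v\|\ge\re\langle M'(p)v,v\rangle\ge1-4\|pev\|-O(\delta).\]
Together these bound $M'(p)$ below by an absolute constant. It is a compact perturbation of $1-2\delta$, so it is invertible.

\smallskip\emph{Step 4: the winding number.} Return to the loop $p$, and abbreviate $M=M(p)$ and $M'=M'(p)$. The loop $M'$ is contracted by $M'(tp)$, $0\le t\le1$. Hence $\wind L(1-2p)$ is the winding number of
\[M'^{-1}M=1-2(M'^{-1}P\rho)(peP).\]
We have $\wind(1+ab)=\wind(1+ba)$ for compact $b$, by finite rank approximation and determinants. So we may pass to the loop $1-2peM'^{-1}P\rho$ on $\cH\otimes\ell^2$.

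By \eqref{eq:key}, $f(\rho,p)eM'^{-1}P\approx\rho$. Since $p^2\approx p$, we have $pf(\rho,p)\approx g(\rho)p$ with $g(\zeta)=2\zeta^2+\zeta-2$. The zeros $(-1\pm\sqrt{17})/4$ of $g$ do not lie on $\mathbb T'$. Thus $peM'^{-1}P\approx g(\rho)^{-1}\rho p$, and
\[1-2peM'^{-1}P\rho\approx1+(h(\rho)-1)p,\qquad h(\zeta)=1-\frac{2\zeta^2}{g(\zeta)}=\frac{\zeta-2}{g(\zeta)} .\]
Exactly one zero of $g$ lies inside $\mathbb T'$, so $h$ has winding number $-1$ along $\mathbb T'$. The same holds for $h_1(\zeta)=(1-2\zeta)^{-1}$, and $h(0)=h_1(0)=1$. Fix once and for all a homotopy $h_t\colon\mathbb T'\to\C^\times$ between them with $h_t(0)=1$.

For small $\delta_0$ the operators $1+(h_t(\rho)-1)p$ are uniformly invertible, with approximate inverses $1+(h_t(\rho)^{-1}-1)p$. They are compact perturbations of the identity. Since $h_1(\rho)=u$, the proposition follows.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

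\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $n$ be odd. Choose positive numbers $\delta_j\to0$ below $\min\{\delta_0,1/4\}$. Choose $R_j\to\infty$ and loops $p^{(j)}$ in $\cC_{R_j}$ with $\|p^{(j)}-\bar p\|\le\delta_j$. Apply Proposition~\ref{prop:pencil} with the parameters $(R_j',\delta_j')$ from Lemma~\ref{lem:dilate}, and then apply Proposition~\ref{prop:unitary}. We obtain unitaries $u_j\in1+\cK(\ell^2Z\otimes\ell^2)$ with $\var_{R_j}(u_j)\to0$, such that for large $j$,
\[d_j:=\wind(1+(u_j-1)\bar p)=1\qquad(\text{respectively}\ne0).\]
They define a class $\theta\in\K_1(\fa_HY)$. The product $[\bar p]\boxtimes\theta$ is represented by $1+\bar p\otimes((u_j)_j-1)$, and the constant loop $\bar p_1$ contributes winding number zero. So \eqref{eq:loop} gives $\langle y,\theta\rangle=\pm(d_j)_j$. If necessary, we replace $\theta$ by $-\theta$.

If $n$ is even, let $H'=H\times\Z$ act on $Y'=Y\times\Z$, with discrete model $Z\times\Z$. Then $\Roe_{H'}(Y';A)=\Roe_H(Y;A)\otimes\Roe(\Z)$. Let $\sigma\in\Roe(\Z)$ be the shift. By Bott periodicity, $y'=y\boxtimes[\sigma]$ again satisfies the hypothesis, so it is detected by some $\theta'\in\K_1(\fa_{H'}Y')$. Absorbing $\ell^2\Z$ into the factor $\ell^2$ gives a $*$-homomorphism
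\[\Roe(\Z)\otimes\fa_{H'}Y'\to\fa_HY,\qquad\sigma\otimes[(f_j)]\mapsto[(\sigma f_j)] .\]
By associativity, the image $\theta$ of $[\sigma]\boxtimes\theta'$ satisfies $\langle y,\theta\rangle=\langle y',\theta'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:slant} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and (d)$\Rightarrow$(a) is Theorem~\ref{thm:converse}.

For (c)$\Rightarrow$(d) we use a finite group, as in \cite[Section 2]{EWZ}. Let $X=G=\Z/2$. The two characters of $G$ give
\[\K_*(\Roe_G(X;A))=\K_*(A)^2,\qquad\K_*(\Roe_{G\times H}(X\times Y;A))=\K_*(\Roe_H(Y;A))^2 .\]
The two characters agree on operators of small propagation, and evaluation at $1$ on the localization algebra is homotopic to evaluation at any $t$. So the image of $\Ind$ lies in the diagonal of $\K_*(A)^2$. Now let $x\times\Ind z=0$. Then $\partial(x,0)\times z=0$. By (c), $\partial(dx,0)=0$ with $d=1$ (respectively for some $d\ne0$). Hence $(dx,0)$ lies in the diagonal, and $dx=0$.
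\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, suppose that $\sum_{a=1}^kx_a\times z_a=0$, where the $z_a\in\Sigma$ are linearly independent and $x_1$ has infinite order. Choose a homomorphism $\chi\colon\HR^G_m(X;A)\to\Q$ such that all $\chi(x_a)$ are integers and $\chi(x_1)\ne0$. Then $z=\sum\chi(x_a)z_a$ has infinite order. Taking the slant product with any $\theta$ and applying $\chi$ to \eqref{eq:slant} gives $\langle\Ind z,\theta\rangle=0$. So $z$ is not rationally asymptotically essential.
\end{proof}

\section{Higson-essentialness and hyperspherical manifolds}\label{sec:geom}

For $f\colon Y\to\cK$ put $\Var_Rf=\sup\{\|f(y)-f(y')\|:d(y,y')\le R\}$. Let $\fs Y\subseteq\cQ(\Cz(Y,\cK))$ consist of the classes $[(f_j)]$ with $\Var_Rf_j\to0$ for all $R$. By \eqref{eq:comp}, a class $\theta\in\K_{-n}(\fs Y)$ has components $\theta_j\in\K^n(Y)$.

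\begin{prop}\label{prop:slow}
Let $Y$ have bounded geometry. Let $z\in\K^H_n(Y)$, with underlying class $z_0\in\K_n(Y)$. Suppose that $(\langle z_0,\theta_j\rangle)_j\in\Z_\infty$ equals $1$ \textup(is non-zero\textup) for some $\theta\in\K_{-n}(\fs Y)$. Then $z$ is \textup(rationally\textup) asymptotically essential. If $H$ is trivial, the converse holds too.
\end{prop}

\begin{proof}
By bounded geometry, $Y$ has a partition into sets $Y_a$ of diameter at most some $r$, such that each of them is within distance $R$ of at most $N_R$ of the sets. Given $f\in\Cz(Y,\cK)$, replace it on $Y_a$ by one of its values $f_a$. The commutator of the resulting function with $T\in\cE_R(\cL)$ is the block matrix with blocks $T_{ab}\otimes(f_a-f_b)$. It has at most $N_R$ non-zero blocks in each row and column. Hence
\[\var_R(f\circ\iota)\le(N_R+2)\Var_{R+2r}f .\]
So $f\mapsto f\circ\iota$ induces $\iota^*\colon\fs Y\to\fa_HY$.

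On $H_Y\otimes\ell^2$, the operators $f_j$ and $f_j\circ\iota$ differ by at most $\Var_1f_j$. So, for $X$ a point, the map \eqref{eq:Phi} on the localization algebra sends $(T_t)\otimes\iota^*[(f_j)]$ to $[(T_tf_j)]$. Modulo functions which vanish as $t\to\infty$, its $j$-th component is the homomorphism defining the usual pairing of $\K_*(Y)$ with $\K^*(Y)$, see \cite[Lemma 4.19]{EWZ}. Therefore
\[\langle\Ind z,\iota^*\theta\rangle=(\langle z_0,\theta_j\rangle)_j ,\]
which proves the first claim.

Now let $H$ be trivial, so that $Z=\hat Y$. It suffices to show that $\iota^*$ is surjective. Let $[(f_j)]\in\fa_HY$. Averaging over the diagonal unitaries on $\ell^2Z$ shows that $f_j$ is within $\var_0(f_j)$ of its diagonal part $g_j\in c_0(Z,\cK)$. Commutators with matrix units show that $\Var_Rg_j\le\var_R(f_j)$. Extend $g_j$ to $Y$ by a partition of unity subordinate to the open $1$-balls around the points of $Z$. This gives a preimage in $\fs Y$.
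\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:geom}]
We verify the hypothesis of Proposition~\ref{prop:slow}. Suppose first that $\varphi_j\colon Y\to S^n=\R^n\cup\{\infty\}$ are $1/j$-Lipschitz and equal to $\infty$ outside compact sets. They define a $*$-homomorphism $\Cz(\R^n,\cK)\to\fs Y$. By the index theorem, the image $\theta$ of the Bott generator satisfies $\langle[\Dirac_Y],\theta_j\rangle=\deg\varphi_j$.

For the Higson-essential case, let $\vartheta\in\K_{1-n}(\fc^\red Y)$. We find $\theta$ with $\theta_j=\mu^*\vartheta$ for almost all $j$. If $Y$ is compact, then $\mu^*\vartheta$ is represented by constant functions, and we are done. Otherwise $\vartheta$ comes from the unreduced corona $\fc Y$ \cite[Proposition 5.5]{EM}. This algebra consists of the bounded continuous functions $Y\to\cK$ of vanishing variation, modulo $\Cz(Y,\cK)$. Choose compactly supported $1/j$-Lipschitz functions $\chi_j\colon Y\to[0,1]$ which equal $1$ on the $j$-ball around a base point. Then
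\[S\fc Y\to\fs Y,\qquad g\otimes[f]\mapsto[((g\circ\chi_j)f)_j]\]
is a $*$-homomorphism. It is the Connes--Higson construction \cite{CH} for the extension defining $\fc Y$. So its components induce the boundary map $\mu^*$, up to a fixed sign.
\end{proof}

The second part of Theorem~\ref{thm:geom} is provided by a manifold version of the balloon space of \cite{HKRS}.

\begin{example}\label{ex:balloon}
Let $S_j$ be the round $n$-sphere of radius $j$, where $n\ge2$ and $j\ge1$. Join the north pole of $S_j$ to the south pole of $S_{j+1}$ by necks of uniformly bounded size and geometry. The resulting spin manifold $Y$ has bounded geometry. It is hyperspherical, since for large $j$ we can collapse the complement of a ball of radius $j/2$ centred on the equator of $S_j$.

Collapsing the necks gives a continuous coarse equivalence from $Y$ to a chain of spheres $Y'$. The complement of a ray of meridians in $Y'$ is a disjoint union of open $n$-cells. So $\K_n(Y')=\prod_j\widetilde\K_n(S_j)=\prod_j\Z$. Each single factor has index zero, since $S_j$ is bounded. By Specker's theorem \cite{Spe}, a homomorphism $\prod\Z\to\Z$ which vanishes on $\bigoplus\Z$ is zero. Hence every homomorphism $\K_n(\Roe Y)\to\Z$ kills $\Ind[\Dirac_Y]$.

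The pairing with $\mu^*\vartheta$ factors through such a homomorphism \cite[Section 4.4]{EWZ}. So $Y$ is not rationally Higson-essential. Nevertheless, $\times[\Dirac_Y]$ is always injective. It is not split on the Roe algebra of a point.
\end{example}

\section{Groups with almost invariant loops}\label{sec:groups}

In this section we prove Theorem~\ref{thm:group}. Put $\cH=\ell^2H\otimes\ell^2$. We use the following facts about $\Ktop_*(H;D)$ for separable $H$-$\Roe$-algebras $D$.
\begin{itemize}
\item It has long exact sequences and commutes with inductive limits in $D$. For proper $D$, the maximal and reduced crossed products agree and the assembly map is bijective \cite{GHT,CE}.
\item An equivariant $*$-homomorphism induces an isomorphism on it if it does so on $\K_*(-\rtimes F)$ for all finite subgroups $F$ \cite{CEO}.
\item For $A$ with trivial action, $\K_*(A)\otimes\Ktop_*(H)\to\Ktop_*(H;A)$ is injective \cite{CEO}. The map $\RK_*(\BH)\to\Ktop_*(H)$ is rationally injective \cite{BCH}.
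\end{itemize}
By the last point, the map
\begin{equation}\label{eq:top}
\K_*(A)\otimes\RK_*(\BH)\to\Ktop_*(H;A)
\end{equation}
is rationally injective.

\subsection{The algebra of a Hilbert space}

Let $E$ be the space of Hilbert--Schmidt operators on $\cH$, regarded as a real Hilbert space. The unitary group of $\cH$, and hence $H$, acts on it by conjugation. We use the separable nuclear $\Roe$-algebra
\[\cA=\varinjlim_V\ \Cz(\R)\mathbin{\hat\otimes}\Cz(V,\operatorname{Cliff}V)\]
of \cite{HKT,HK}, where $V$ runs through the finite-dimensional subspaces of $E$. We forget its grading. It has the following structure, which is natural under orthogonal transformations.

Let $\cZ=E\times[0,\infty)$ have the weakest topology for which $(a,t)\mapsto a$ is weakly continuous and $\|a\|^2+t^2$ is continuous. This space is locally compact, and $\cA$ is a $\Cz(\cZ)$-algebra. There is an unbounded self-adjoint multiplier $C$ of $\cA$ with resolvent in $\cA$. There are self-adjoint Clifford multipliers $c(b)$, real linear in $b\in E$. Over the point $(a,t)$ they satisfy
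\[c(b)^2=\|b\|^2,\qquad(C-c(b))^2=\|a-b\|^2+t^2 .\]

The Bott map $\mathsf b\colon\Cz(\R)\to\cA$ is $f\mapsto f(C)$. If $F\subseteq H$ is a finite subgroup and $V$ is an $F$-invariant complex subspace, then $\mathsf b$ is a $\mathrm{KK}^F$-equivalence to the term indexed by $V$. This is equivariant Bott periodicity. Passing to the limit, we see that $\mathrm{id}_A\otimes\mathsf b$ induces isomorphisms on $\K$-theory and on $\Ktop_*(H;-)$ for all separable $A$.

Let $\Omega=\{(a,t)\in\cZ:a\ne0\}$, and let $\cP=\Cz(\Omega)\cA$ be the corresponding ideal. The action on $\Omega$ is not proper in general, but we have the following substitute.

\begin{lem}\label{lem:good}
For every separable $H$-$\Cz(\Omega)$-algebra $D$, the assembly map $\Ktop_*(H;D)\to\K_*(D\rtimes_\red H)$ is bijective.
\end{lem}

\begin{proof}
Call an invariant locally closed subset of $\cZ$ \emph{good} if, for all separable $H$-algebras over it, the two crossed products agree and assembly is bijective. Subsets with proper action are good, and so are closed invariant subsets of good sets. A set is good if it has a good open subset with good complement. This follows from exactness of the maximal crossed product and the five lemma. Together with continuity, it follows that countable unions of good open sets are good.

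Fix an orthonormal basis of $\cH$ which $H$ permutes freely. For basis vectors $\xi,\xi'$ and $r\in\mathbb N$, put
\[F(a)=\{h\in H:|\langle ah\xi,h\xi'\rangle|>1/r\},\qquad U_k=\{(a,t):\|a\|^2+t^2<r,\ |F(a)|\ge k\}.\]
The sets $U_k$ are open and invariant, and they are empty for $k\ge r^3$. For $k\ge1$, the map $F$ is locally constant and equivariant on $U_k\setminus U_{k+1}$. It takes values in the non-empty finite subsets of $H$, so the action on $U_k\setminus U_{k+1}$ is proper. Thus $U_1$ is good. As $\xi,\xi',r$ vary, these sets cover $\Omega$.
\end{proof}

\subsection{Bott elements from eigenlines}

Let $\varepsilon=1/100$ and $J=(-\varepsilon,\varepsilon)$.

\begin{lem}\label{lem:eigen}
To each unitary $u\in1+\cK(\cH)$ one can assign a $*$-homomorphism $\Psi_u\colon\Cz(J^2)\to\cP$ with the following properties.
\begin{enumerate}
\item We have $\Psi_1=0$, and $\Psi_{huh^{-1}}=h\circ\Psi_u$ for $h\in H$.
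\item For each $f\in\Cz(J^2)$, the map $u\mapsto\Psi_u(f)$ is uniformly continuous for the operator norm.
\item For a based loop $(u_\tau)$, the resulting map $\Cz(J^2)\to S\cP\subseteq S\cA$ induces multiplication by $\pm\wind(u_\tau)$ between the groups $\K_0\cong\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=(1-u)/2$. This is a compact contraction with $k^*k=\re k$. For $a\in E$, let $\lambda_u(a)$ be the maximum of the spectrum of $k(\re a)k^*$. The map $a\mapsto k(\re a)k^*$ is compact, so it is norm continuous on $\cZ$. Hence
\[\Omega_u=\{(a,t):\|a\|^2+t^2<1.2,\ \lambda_u(a)>0.8\}\]
is an open subset of $\Omega$. On it, the Hilbert--Schmidt bound shows that $\lambda_u(a)$ is a simple eigenvalue and that all other eigenvalues are below $0.75$. Let $\kappa_u(a)\in E$ be the rank one eigenprojection, and put $m_u(a)=\operatorname{Tr}(k\kappa_u(a))$. Because of the uniform gap, $\lambda_u,\kappa_u,m_u$ are continuous on $\Omega_u$. They are Lipschitz in $u$, with an absolute constant, wherever they are defined.

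For $f,g\in\Cz(J)$ we set
\begin{equation}\label{eq:Psi}
\Psi_u(f\otimes g)=f\big(C-c(\kappa_u)\big)\,g(\im m_u)
\end{equation}
over $\Omega_u$, and zero elsewhere. We check that the support stays away from the boundary of $\Omega_u$.

Where \eqref{eq:Psi} is non-zero, we have $\|a-\kappa_u\|^2+t^2\le\varepsilon^2$ and $|\im m_u|\le\varepsilon$. So $k(\re a)k^*$ is within $\varepsilon$ of $k\kappa_uk^*$. Let $\xi$ be a unit vector in the range of $\kappa_u$. Then both
\[\|k\kappa_uk^*\|=\|k\xi\|^2=\re m_u\qquad\text{and}\qquad\langle k\kappa_uk^*\xi,\xi\rangle=|m_u|^2\]
are within $\varepsilon$ of $\lambda_u$. Thus $x=\re m_u$ satisfies $x\ge0.79$ and $x-x^2\le2\varepsilon+\varepsilon^2$. It follows that $x\ge0.97$. So the support lies in the set where $\lambda_u\ge0.9$ and $\|a\|^2+t^2\le1.1$.

Choose cutoff functions $\chi_u,\chi_u'$ with compact support in $\Omega_u$, given by fixed Lipschitz functions of $\lambda_u$ and $\|a\|^2+t^2$. We require $\chi_u=1$ on the set just described and $\chi_u'=1$ on the support of $\chi_u$. The function $\chi_u'\kappa_u\colon\cZ\to E$ is continuous with compact support, so it defines a bounded multiplier $c(\chi'_u\kappa_u)$. Then \eqref{eq:Psi} is the element
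\[\chi_u\,f\big(C-c(\chi_u'\kappa_u)\big)\,g(\chi'_u\im m_u)\in\cP .\]
Working in each fibre, we see that $\Psi_u$ is a $*$-homomorphism. Property (i) holds since $\Omega_1=\emptyset$ and the construction is natural. The last formula gives (ii), because $f(C-b)$ is uniformly continuous in the bounded self-adjoint perturbation $b$.

The integer in (iii) is homotopy invariant and additive under concatenation of loops. So it suffices to consider $u=1-2\zeta q$, where $q$ is a rank one projection and $\zeta$ runs once around $\mathbb T'$. Then $\kappa_u=q$ and $m_u=\zeta$. If $\re\zeta\le1/2$, then $\Omega_u$ is empty. If $\re\zeta>1/2$, then
\[\Psi_u(f\otimes g)=f(C-c(q))\,g(\im\zeta).\]
Deforming $c(q)$ linearly to zero turns this into the suspension of $\mathsf b$, composed with an extension by zero from an open square. This proves (iii).
\end{proof}

\subsection{Injectivity of external products}

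\begin{prop}\label{prop:all}
Suppose that $H$ satisfies condition \textup{(a)} of Theorem~\ref{thm:group}. Let $N$ be a finite complex over $\BH$, and let $z\in\K_n(N)$ have infinite order in $\RK_n(\BH)$. Then $z$ is rationally asymptotically essential.
\end{prop}

\begin{proof}
Choose a sequence of based loops, with winding numbers $d_j\ne0$, which asymptotically commute with each $h\in H$. Lemma~\ref{lem:eigen} gives $*$-homomorphisms $\eta_j\colon\Cz(J^2)\to S\cP$ with $h\eta_j(f)-\eta_j(f)\to0$ for all $h$ and $f$. Hence
\[\cT=\{(f,(b_j))\in\Cz(J^2)\oplus\ell^\infty(\mathbb N,S\cP):b_j-\eta_j(f)\to0\}\]
is a separable $H$-algebra. It fits into an equivariant extension
\begin{equation}\label{eq:ext}
0\to c_0(\mathbb N,S\cP)\to\cT\to\Cz(J^2)\to0,
\end{equation}
with trivial action on the quotient.

Put $h_*(N;D)=E^H_*(\Cz(\widetilde N),D)$. This is a homology theory on finite complexes over $\BH$, with value $\K_*(D)$ on a point. It has long exact sequences in $D$. By induction over cells, it commutes with countable direct sums in $D$. As for \eqref{eq:comp}, it follows that every $z\in\K_*(N)\cong h_*(N;\Cz(J^2))$ has a lift $\tilde z\in h_*(N;\cT)$. The evaluations $w_j\in h_*(N;S\cP)$ of $\tilde z$ are well defined up to finitely many $j$. Let $\vartheta_j(z)$ be the image of $w_j$ in $h_*(N;S\cA)$, which we identify with $\K_*(N)$ by means of $\mathsf b$.

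Since $\K_*(N)$ is finitely generated, the sequence $(\vartheta_j)$ defines a $\Q_\infty$-linear endomorphism $\vartheta$ of $\K_*(N)\otimes\Q_\infty$. It is natural in $N$ and commutes with Mayer--Vietoris boundary maps. On a point we can compute it from the non-equivariant splitting $f\mapsto(f,(\eta_j(f)))$. By Lemma~\ref{lem:eigen}(iii), it is multiplication by the unit $(\pm d_j)_j\in\Q_\infty$. By the five lemma, $\vartheta$ is bijective for all $N$, and so it induces an automorphism of $\RK_*(\BH)\otimes\Q_\infty$. For our given $z$, we conclude that
\begin{equation}\label{eq:infinite}
\vartheta_j(z)\text{ has infinite order in }\RK_n(\BH)\text{ for infinitely many }j.
\end{equation}

We now verify condition (d) of Theorem~\ref{thm:main}. Here $\Roe_H(\widetilde N;A)\cong A\otimes\Roe_\red H\otimes\cK$, and $\Ind$ is given by the assembly map $\mu$. Suppose that $x\in\K_*(A)$ satisfies $x\times\mu(z)=0$.

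The sequence \eqref{eq:ext} stays exact under $(A\otimes-)\rtimes_\red H$. To see this, divide the middle term by the left one. The algebra $A\otimes\Roe_\red H$ acts on this quotient by multipliers, and it commutes with the action of $\Cz(J^2)$. Since $\Cz(J^2)$ is nuclear, we obtain an inverse of the canonical map from the quotient to $A\otimes\Cz(J^2)\otimes\Roe_\red H$.

It follows that $\mu(x\times\tilde z)$ comes from the ideal. Thus $\mu(x\times w_j)=0$ for almost all $j$. By Lemma~\ref{lem:good}, $x\times w_j=0$ in $\Ktop_*(H;A\otimes S\cP)$. Hence $x\times\vartheta_j(z)=0$ in $\Ktop_*(H;A)$ for almost all $j$. By \eqref{eq:top} and \eqref{eq:infinite}, the class $x$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The implication (a)$\Rightarrow$(c) follows from Proposition~\ref{prop:all}, Corollary~\ref{cor:subgroup} and the Chern character. For (c)$\Rightarrow$(d), take $N$ to be a point. The class of a point in $N$ has index $[1]$, so (d)$\Rightarrow$(b) follows from Theorem~\ref{thm:main}.

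Assume (b), and apply Theorem~\ref{thm:converse} with $Y=Z=H$ and $y=[1]$. We obtain $\theta\in\K_0(\fa_HH)$ with infinitely many non-zero components $\theta_j\in\K_0(\cK)=\Z$. Represent the corresponding class in $\K_1(S\fa_HH)$ by a unitary, lift it to a sequence of based loops, and take polar parts for large $j$. The resulting loops have winding numbers $\pm\theta_j$. They asymptotically commute with the right regular representation, uniformly in the loop parameter. Since that representation is equivalent to $\lambda$, this gives (a).

Finally, a $\gamma$-element makes assembly injective with all coefficients, so (b) follows from \eqref{eq:top}. A Fredholm module over $\Roe_\red H$ which pairs non-trivially with $[1]$ gives a rational left inverse of the map in (b), by the Kasparov product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
Choose a finite complex $N\subseteq\BH$ and a class in $\K_*(N)$ which has index zero and infinite order in $\RK_*(\BH)$. It is not rationally asymptotically essential. By Proposition~\ref{prop:all}, condition (a) of Theorem~\ref{thm:group} fails, and hence so does (b). Now apply the equivalence of (c) and (d) in Theorem~\ref{thm:main} to the generator of $\K^H_0(H)$. Its index $[1]$ has infinite order by the canonical trace.
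\end{proof}

\end{document}
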